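\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Artin-like constants in Kummer fields]{A short proof of the product formula for Artin-like constants in Kummer fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbary and Fakhari expressed the series
$$\sum_{n=1}^{\infty}\frac{g(n)}{[\QQ(\zeta_n,a^{1/n}):\QQ]},$$
for multiplicative $g$, as a sum of two Euler products. We give a short proof of their theorem for every $a\neq0,\pm1$. It compares the order of $a$ modulo the $n$-th powers of $\QQ$ with its order modulo the $n$-th powers of $\QQ(\zeta_n)$. Beyond finite Galois theory, it uses only the irreducibility of the cyclotomic polynomials and the conductor of a quadratic field.
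\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $a\neq0,\pm1$, and let $G(n)$ be the Galois group of the \emph{Kummer field} $K_n=\QQ(\zeta_n,a^{1/n})$ over $\QQ$. Artin's conjecture of 1927 concerns the density of the primes that have $a$ as a primitive root. In 1967, Hooley \cite{Hooley} showed, under the Generalized Riemann Hypothesis (GRH), that this density is the value of
\begin{equation}\label{series}
\sum_{n=1}^{\infty}\frac{g(n)}{\#G(n)}
\end{equation}
when $g$ is the M\"obius function. Other problems lead to other multiplicative functions. For example, under GRH, the choice $g=1$ gives the constant of the Titchmarsh divisor problem for the fields $K_n$ (see \cite[Theorem 1.6]{FM}). Since $\#G(n)$ need not be multiplicative, \eqref{series} need not be an Euler product. Akbary and Fakhari \cite{AF} proved that it is always a sum of two of them.

To state their result, let $e$ be the greatest common divisor of the exponents in the prime factorization of $|a|$. Write $a=\epsilon a_0^e$, where $a_0$ is an integer with the sign of $a$ and $\epsilon=\pm1$. We call $a$ \emph{twisted} if $\epsilon=-1$, which happens exactly when $a<0$ and $e$ is even. Let $D$ be the discriminant of the quadratic field $K=\QQ(a_0^{1/2})$, and put
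$$
s=\begin{cases}
\nu_2(e)+1&\text{if $a$ is not twisted},\\
\nu_2(e)+2&\text{if $a$ is twisted}.
\end{cases}
$$
We call $a$ \emph{exceptional} if $a<0$, $\nu_2(e)=1$, and $8\mid D$. Finally, let $A(n)$ consist of the automorphisms of the multiplicative group
$$R_n=\{x\in\mathbb{C}^\times;\ x^n\in\langle a\rangle\}$$
that fix every rational element of $R_n$. The following is \cite[Theorem 1.2]{AF}.

\begin{theorem}[Akbary--Fakhari]\label{main}
If $g$ is multiplicative and \eqref{series} converges absolutely, then
\begin{equation}\label{product}
\sum_{n=1}^{\infty}\frac{g(n)}{\#G(n)}
=\prod_p\sum_{k\geq0}\frac{g(p^k)}{\#A(p^k)}
+\prod_p\sum_{k\geq\ell(p)}\frac{g(p^k)}{\#A(p^k)},
\end{equation}
where
$$
\ell(p)=\begin{cases}
0&\text{if $p$ is odd and $p\nmid D$},\\
1&\text{if $p$ is odd and $p\mid D$},\\
\max\{s,\nu_2(D)\}&\text{if $p=2$ and $a$ is not exceptional},\\
2&\text{if $p=2$ and $a$ is exceptional}.
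\end{cases}
$$
\end{theorem}

Since $\nu_2(D)\in\{0,2,3\}$, these values of $\ell(p)$ agree with the six cases listed in \cite{AF}. The orders $\#A(p^k)$ are given explicitly in Proposition \ref{orders} below.

The proof in \cite{AF} follows the character sums method of Lenstra, Moree, and Stevenhagen \cite{LMS}. It starts from their description of $\varprojlim G(n)$ as the kernel of a quadratic character of $\varprojlim A(n)$, which rests on Schinzel's theorem on abelian binomials \cite[Theorem 2]{Schinzel}. It then represents each $A(p^k)$ by matrices, finds the level of each local component of the character, and integrates against Haar measure.

Our goal is to give a proof that needs none of these steps and quotes no formula for the degree of $K_n$. We use only the following two classical facts (see \cite[Chapters 2 and 3]{Washington}).
\begin{itemize}
\item[(F1)] The group $\Gal(\QQ(\zeta_n)/\QQ)$ is the full automorphism group of the $n$-th roots of unity. In particular, it is abelian of order $\Phi(n)$.
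\item[(F2)] A quadratic field of discriminant $D$ lies in $\QQ(\zeta_n)$ if and only if $D\mid n$.
\end{itemize}
Put $n_a=\prod_pp^{\ell(p)}$. As the odd part of $D$ is square-free, we have
\begin{equation}\label{na}
n_a=\begin{cases}
\lcm(2^s,|D|)&\text{if $a$ is not exceptional},\\
|D|/2&\text{if $a$ is exceptional}.
\end{cases}
\end{equation}
Theorem \ref{main} follows at once from the next statement, which \cite[Remarks 1.3(iv)]{AF} obtains as a consequence of the theorem.

\begin{proposition}\label{index}
The quotient $\#A(n)/\#G(n)$ equals $2$ if $n_a\mid n$, and equals $1$ otherwise.
\end{proposition}

The idea is to write this quotient as $t/u$, where $t$ and $u$ are the orders of $a$ modulo the $n$-th powers of $\QQ$ and of $\QQ(\zeta_n)$. If $a^u=x^n$ with $x\in\QQ(\zeta_n)$, then $|x|^2$ is a rational $n$-th root of $a^{2u}$. Hence $t/u$ is $1$ or $2$, and it remains only to test whether the single number $a^{t/2}$ is an $n$-th power in $\QQ(\zeta_n)$.

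\begin{remarks}
(i) Our contribution is the derivation, as the value of $\#G(n)$ is known. It was found by Wagstaff \cite[Proposition 4.1]{Wagstaff}. Moree \cite[Lemma 1 and Section 2.4]{Moree} restated Wagstaff's formula in terms of divisibility conditions and used it to split \eqref{series} into Euler products for certain $g$. The summation in Section \ref{sec-main} is the same device. That formula compares $\#G(n)$ with $n\Phi(n)/\gcd(n,e)$, so its correction factor takes three values, and Moree obtains four products when $a<0$. Comparing with $t\,\Phi(n)$ leaves two values and two products.

(ii) Measuring a radical extension against the automorphism group of its radicals is the basic idea of Lenstra's theory of entanglement; see \cite{LMS} and, for the computation of degrees, Palenstijn \cite[Chapter 4]{Palenstijn}. The formula $\#G(n)=u\,\Phi(n)$ is standard Kummer theory. The relation $t\mid2u$ also follows from Schinzel's theorem. Our direct proof of it borrows a device familiar from the study of units in cyclotomic fields, namely that complex conjugation commutes with the Galois action (see \cite[Chapter 1]{Washington}).
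\end{remarks}

Akbary and Fakhari deduce Theorem \ref{main} from a general identity for profinite groups \cite[Theorem 1.6]{AF}. We do not use this identity. For completeness, we show that it too reduces to computing the quotient $\#A(n)/\#G(n)$.

\begin{theorem}[Akbary--Fakhari]\label{general}
Let $(G(n))$ and $(A(n))$ be any inverse systems of finite groups, indexed by the positive integers under divisibility, with surjective transition maps and with limits $G$ and $A$. Let $r:G\to A$ be induced by compatible injective homomorphisms $G(n)\to A(n)$. Suppose that $r(G)$ is the kernel of a continuous surjective homomorphism $\chi:A\to\mu_m$. Write $N_n$ for the kernel of $A\to A(n)$ and $\nu_A$ for the Haar probability measure on $A$. If $g$ is an arithmetic function for which \eqref{series} converges absolutely, then $\tilde g=\sum_ng(n)1_{N_n}$ lies in $L^1(\nu_A)$, and
$$\sum_{n=1}^{\infty}\frac{g(n)}{\#G(n)}=\sum_{i=0}^{m-1}\int_A\tilde g\chi^i\,d\nu_A.$$
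\end{theorem}

Section \ref{sec-orders} expresses $\#A(n)$ and $\#G(n)$ through $t$ and $u$. Sections \ref{sec-index} and \ref{sec-main} contain the proofs of Proposition \ref{index} and Theorem \ref{main}. Section \ref{sec-general}, which is independent of the others, treats Theorem \ref{general}.

\begin{notation}
All fields are subfields of $\mathbb{C}$, and $p$ is always a prime. We write $\nu_p$ for the $p$-adic valuation, $\Phi$ for Euler's function, and $1_S$ for the indicator function of a set $S$. We set $\zeta_n=\exp(2\pi i/n)$, $\mu_n=\langle\zeta_n\rangle$, and $F_n=\QQ(\zeta_n)$. A product over all primes is the limit of the products over $p\leq y$ as $y\to\infty$.
\end{notation}

\section{The orders of $A(n)$ and $G(n)$}\label{sec-orders}

Fix $n\geq1$ and an $n$-th root $\alpha$ of $a$. Let $t$ be the order of $a$ in $\QQ^\times/(\QQ^\times)^n$, and let $u$ be its order in $F_n^\times/(F_n^\times)^n$. Then $u\mid t\mid n$. The $n$-th roots of $a^j$ form the coset $\alpha^j\mu_n$, so for every integer $j$ we have
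\begin{equation}\label{tu}
t\mid j\iff\alpha^j\mu_n\text{ meets }\QQ,
\qquad\qquad
u\mid j\iff\alpha^j\in F_n.
\end{equation}

\begin{proposition}\label{orders}
(i) We have $\#G(n)=u\,\Phi(n)$ and $\#A(n)=t\,\Phi(n)$.

(ii) Either $t=u$ or $t=2u$.

(iii) We have
\begin{equation}\label{t}
t=\begin{cases}
\lcm\bigl(2,\,n/\gcd(n,e)\bigr)&\text{if $a$ is twisted and $n$ is even},\\
n/\gcd(n,e)&\text{otherwise}.
\end{cases}
\end{equation}
In particular, $\#A(n)$ is a multiplicative function of $n$.
\end{proposition}

\begin{proof}
(i) The map $\sigma\mapsto\sigma(\alpha)/\alpha$ embeds $\Gal(K_n/F_n)$ in $\mu_n$. If its image is $\mu_d$, then $\alpha^j$ lies in $F_n$ exactly when $d\mid j$. Hence $d=u$, and $\#G(n)=u\,\Phi(n)$ by (F1).

Since $|\alpha|\neq1$, we have $R_n=\langle\alpha\rangle\times\mu_n$, with torsion subgroup $\mu_n$. The restriction map $A(n)\to\Aut(\mu_n)$ is onto by (F1), because $G(n)$ acts on $R_n$ through $A(n)$. An element of its kernel fixes $\alpha^n=a$, so it has the form
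$$\alpha^j\zeta\longmapsto\xi^j\alpha^j\zeta\qquad(j\in\mathbb{Z},\ \zeta\in\mu_n)$$
for a unique $\xi\in\mu_n$. Every $\xi\in\mu_n$ defines an automorphism of $R_n$ in this way. By \eqref{tu}, this automorphism fixes the rational elements if and only if $\xi^t=1$. As $t\mid n$, the kernel has $t$ elements.

(ii) Let $x=\alpha^u\in F_n$ and $\sigma\in\Gal(F_n/\QQ)$. From $\sigma(x)^n=a^u=x^n$ we get $|\sigma(x)|=|x|$. Since $\sigma$ commutes with complex conjugation,
$$\sigma(x\bar x)=|\sigma(x)|^2=x\bar x.$$
Thus $x\bar x$ is rational, and its $n$-th power is $a^{2u}$. Therefore $u\mid t\mid2u$.

(iii) The number $a^j$ is a rational $n$-th power if and only if $n\mid ej$ and, in case $a<0$ and $n$ is even, $j$ is even. For odd $e$ the second condition follows from the first. This gives \eqref{t}. The function $n/\gcd(n,e)$ is multiplicative in $n$, and the first line of \eqref{t} changes only its factor at the prime $2$.
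\end{proof}

\section{Proof of Proposition \ref{index}}\label{sec-index}

\begin{proof}[Proof of Proposition \ref{index}]
By Proposition \ref{orders}, we must show that $t=2u$ if and only if $n_a\mid n$. Suppose for the moment that $t$ is even. Since $n\mid et$, we can write
\begin{equation}\label{half}
a^{t/2}=\epsilon^{t/2}\gamma^n,\qquad\text{where }\gamma=\bigl(a_0^{1/2}\bigr)^{et/n}.
\end{equation}
Then $t=2u$ if and only if \eqref{half} is an $n$-th power in $F_n$. As $\mu_n\subset F_n$, this can be tested on any one of its $n$-th roots. Note that $\gamma$ generates $K$ if $et/n$ is odd, and is rational otherwise. We now put $k=\nu_2(n)$ and read off $\nu_2(t)$ from \eqref{t}.

\smallskip
\emph{Case 1: $k\geq s$.} Here $\nu_2(t)=k-\nu_2(e)$. So $t$ is even, $et/n$ is odd, and $4\mid t$ if $a$ is twisted. Thus $a^{t/2}=\gamma^n$, and $t=2u$ if and only if $K\subset F_n$. By (F2) this means $D\mid n$, which is equivalent to $n_a\mid n$ because $2^s\mid n$. (For exceptional $a$, note that $s=\nu_2(D)=3$.)

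\smallskip
\emph{Case 2: $k<s$, and either $k=0$ or $a$ is not twisted.} Here $t$ is odd, so $t\neq2u$. Also $n_a\nmid n$, since $n_a$ is always even and is divisible by $2^s$ when $a$ is not twisted.

\smallskip
\emph{Case 3: $1\leq k<s$ and $a$ is twisted.} Here $\nu_2(t)=1$, so $a^{t/2}=(\zeta_{2n}\gamma)^n$ and $\nu_2(et/n)=s-1-k$. Since $n$ is even, $F_{2n}/F_n$ is quadratic, and its non-trivial automorphism negates $\zeta_{2n}$. Hence $\zeta_{2n}\gamma\in F_n$ if and only if $\gamma$ lies in $F_{2n}$ and is negated as well. As $\gamma^2\in\QQ^\times$, this says that $\gamma\in F_{2n}\setminus F_n$. By (F2), we conclude that $t=2u$ if and only if
\begin{equation}\label{three}
k=s-1,\qquad D\mid2n,\qquad D\nmid n.
\end{equation}
These conditions imply $\nu_2(D)=k+1=s$. Since $\nu_2(D)\leq3\leq s$, they force $a$ to be exceptional. So if $a$ is not exceptional, then \eqref{three} fails, and $n_a\nmid n$ because $2^s\nmid n$. If $a$ is exceptional, then $k\leq2$ and $s=\nu_2(D)=3$, so \eqref{three} reduces to $D\mid2n$, that is, to $n_a\mid n$.
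\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(n)=g(n)/\#A(n)$. By Proposition \ref{orders}, $f$ is multiplicative and $|f(n)|\leq|g(n)|/\#G(n)$, so $\sum_n|f(n)|<\infty$. Proposition \ref{index} gives
\begin{equation}\label{split}
\sum_{n=1}^{\infty}\frac{g(n)}{\#G(n)}=\sum_{n\geq1}f(n)+\sum_{\substack{n\geq1\\ n_a\mid n}}f(n).
\end{equation}
Let $N$ be a positive integer and $y\geq N$. On expanding $\prod_{p\leq y}\sum_{k\geq\nu_p(N)}f(p^k)$, we get the sum of $f(n)$ over the multiples $n$ of $N$ that have no prime factor above $y$. Letting $y\to\infty$ yields
$$\sum_{\substack{n\geq1\\ N\mid n}}f(n)=\prod_p\sum_{k\geq\nu_p(N)}f(p^k).$$
The choices $N=1$ and $N=n_a$ turn \eqref{split} into \eqref{product}.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec-general}

Here $G(n)$ and $A(n)$ are the abstract groups of Theorem \ref{general}. As in \cite{AF} and \cite{LMS}, the tool is the orthogonality of characters, which we apply to one $n$ at a time.

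\begin{proof}[Proof of Theorem \ref{general}]
The groups are finite and the transition maps are onto, so the projections $G\to G(n)$ and $A\to A(n)$ are onto. Hence
$$\frac{\#A(n)}{\#G(n)}=[A:r(G)N_n]=[\mu_m:\chi(N_n)].$$
The last index is the number of $i\in\{0,\dots,m-1\}$ for which $\chi^i$ is trivial on $N_n$. The integral of $\chi^i$ over the open subgroup $N_n$ is $\nu_A(N_n)=1/\#A(n)$ for these $i$, and is $0$ for the others. Therefore
$$\frac{1}{\#G(n)}=\sum_{i=0}^{m-1}\int_A1_{N_n}\chi^i\,d\nu_A.$$
Now multiply by $g(n)$ and sum over $n$. Since $\sum_n|g(n)|\nu_A(N_n)\leq\sum_n|g(n)|/\#G(n)<\infty$, the series $\tilde g$ converges almost everywhere and in $L^1(\nu_A)$, and the sum may be taken inside the integrals.
\end{proof}

\end{document}
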